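\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\skal}{\langle}{\rangle}
\DeclareMathOperator{\IE}{\mathbb{E}}
\DeclareMathOperator{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\HS}{\mathrm{HS}}

\title[A short proof of concentration for polynomials]{A short proof of concentration for polynomials in $\alpha$-sub-exponential random variables}
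\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the multi-level concentration inequalities of G\"otze, Sambale and Sinulis for polynomials in independent $\alpha$-sub-exponential random variables. A single argument covers $\alpha \in (0,1]$ and the sub-Gaussian case $\alpha = 2$ of Adamczak and Wolff.

The polynomial is expanded in the Appell polynomials of the underlying variables, so that its coefficients are exactly the expected derivatives which appear in the bound. A random colouring of the coordinates then decouples the expansion and takes care of the diagonals. All the moment inequalities we need are proved along the way, including Lata{\l}a's upper bound for Gaussian chaos.
\end{abstract}

\maketitle

\section{Introduction}
Let $X = (X_1, \ldots, X_n)$ be a random vector with independent components, and let $f$ be a polynomial on $\IR^n$. We are interested in upper bounds for
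\[
\IP\big( \abs{f(X) - \IE f(X)} \ge t \big)
\]
whose constants do not depend on $n$. If $X$ is standard Gaussian and $f$ is linear, this probability decays like $\exp(-ct^2)$ on all scales. For a quadratic form, the Hanson--Wright inequality (see \cite{RV13}) exhibits two regimes, governed by the Hilbert--Schmidt norm and the operator norm of its matrix. Higher degrees and heavier tails lead to further regimes, each with its own tensor norm. Bounds of this kind were obtained by Lata{\l}a \cite{La06} for Gaussian chaos, by Adamczak and Wolff \cite{AW15} for polynomials in sub-Gaussian variables, and by G\"otze, Sambale and Sinulis \cite{GSS19} for polynomials in $\alpha$-sub-exponential variables. The purpose of this note is to give a short proof of the last result from first principles.

A random variable $Z$ is called \emph{$\alpha$-sub-exponential} if its Orlicz (quasi-)norm
\[
\norm{Z}_{\psi_\alpha} \coloneqq \inf \big\{ t > 0 : \IE \exp\big( \abs{Z/t}^\alpha \big) \le 2 \big\}
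\]
is finite. We write $\norm{Z}_p$ for the $L^p$ norm, $\abs{x}$ for the Euclidean norm of a vector, $\IN = \{1,2,\ldots\}$ and $[n] = \{1,\ldots,n\}$. Constants such as $C_{D,\alpha}$ depend only on their subscripts and may change from line to line. In the tail bounds, $t/0 = \infty$.

The shape of the inequalities can already be seen for quadratic forms.

\begin{proposition}\label{prop:HW}
Let $\alpha \in (0,1] \cup \{2\}$, let $X_1, \ldots, X_n$ be independent and centered with $\norm{X_i}_{\psi_\alpha} \le M$, and let $A = (a_{ij})$ be a symmetric matrix. For all $t > 0$,
\[
\IP\big( \abs{\skal{X,AX} - \IE \skal{X,AX}} \ge M^2 t \big) \le 2 \exp(-\eta/C_\alpha),
\]
where
\[
\eta = \min\Big( \frac{t^2}{\norm{A}_{\HS}^2}, \frac{t}{\norm{A}_{\mathrm{op}}}, \Big( \frac{t}{\max_i \abs{(a_{ij})_j}} \Big)^{\frac{2\alpha}{2+\alpha}}, \Big( \frac{t}{\max_{i,j} \abs{a_{ij}}} \Big)^{\frac{\alpha}{2}} \Big).
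\]
\end{proposition}

\subsection{Main results}
The general statements require some notation. For a finite set $S$, let $P(S)$ be the set of its partitions into nonempty blocks. Given a tensor $A = (a_\bi)_{\bi \in [n]^S}$ and $\cJ \in P(S)$, put
\[
\norm{A}_\cJ \coloneqq \sup \Big\{ \Big\lvert \sum_{\bi} a_\bi \prod_{J \in \cJ} x^J_{\bi_J} \Big\rvert : x^J \in \IR^{[n]^J},\ \abs{x^J} \le 1 \text{ for all } J \in \cJ \Big\},
\]
where $\bi_J = (i_j)_{j \in J}$. By Cauchy--Schwarz, $\norm{A}_\cJ \le \norm{A}_{\HS} \coloneqq (\sum_\bi a_\bi^2)^{1/2}$, with equality if $\cJ$ has a single block. If $S = \emptyset$, then $A$ is a number, $P(S)$ consists of one partition with no blocks, and $\norm{A}_\cJ = \abs{A}$. A \emph{$d$-tensor} is a tensor with $S = [d]$. The $d$-tensor of all partial derivatives of $f$ of order $d$ is denoted by $f^{(d)}$.

For a $d$-tensor $A$ and $q \in \IN$, let $e_q(A)$ be the following $qd$-tensor. Cut $[qd]$ into $d$ consecutive intervals of length $q$. At a multiindex which is constant on each interval, with values $i_1, \ldots, i_d$, the entry of $e_q(A)$ is $a_{i_1 \ldots i_d}$. All other entries are zero. The main theorem of \cite{GSS19} is as follows.

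\begin{theorem}[{\cite[Theorem 1.6]{GSS19}}]\label{thm:q}
Let $q \in \IN$, let $X_1, \ldots, X_n$ be independent with $\norm{X_i}_{\psi_{2/q}} \le M$, and let $f$ be a polynomial of degree at most $D$. For all $t > 0$,
\begin{multline*}
\IP\big( \abs{f(X) - \IE f(X)} \ge t \big) \\
\le 2 \exp\Big( - \frac{1}{C_{D,q}} \min_{1 \le d \le D}\ \min_{\cK \in P([qd])} \Big( \frac{t}{M^d \norm{e_q(\IE f^{(d)}(X))}_\cK} \Big)^{2/\abs{\cK}} \Big).
\end{multline*}
\end{theorem}

The version for general $\alpha$ is expressed through slices. For $I \subset [d]$, let $A[\bi_I]$ be the tensor indexed by $[n]^{I^c}$ which results from freezing the indices $\bi_I$ of $A$. For $\cJ \in P(I^c)$, set
\[
\norm{A}_{I,\cJ} \coloneqq \max_{\bi_I} \norm{A[\bi_I]}_\cJ .
\]
Below, $(d,I,\cJ)$ runs through all triples with $1 \le d \le D$, $I \subset [d]$ and $\cJ \in P([d] \setminus I)$.

\begin{theorem}[{\cite[Theorem 6.2]{GSS19}}; \cite{AW15} for $\alpha = 2$]\label{thm:alpha}
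Let $\alpha \in (0,1] \cup \{2\}$, let $X_1, \ldots, X_n$ be independent with $\norm{X_i}_{\psi_\alpha} \le M$, and let $f$ be a polynomial of degree at most $D$. For all $t > 0$,
\[
\IP\big( \abs{f(X) - \IE f(X)} \ge t \big) \le 2 \exp\Big( - \frac{1}{C_{D,\alpha}} \min_{(d,I,\cJ)} \Big( \frac{t}{M^d \norm{\IE f^{(d)}(X)}_{I,\cJ}} \Big)^{\frac{2\alpha}{2\abs{I} + \alpha\abs{\cJ}}} \Big).
\]
\end{theorem}

Both theorems follow in a few lines from one moment inequality.

\begin{theorem}\label{thm:mom}
Under the assumptions of Theorem \ref{thm:alpha}, for all $p \ge 2$,
\[
\norm{f(X) - \IE f(X)}_p \le C_{D,\alpha} \sum_{(d,I,\cJ)} p^{\abs{I}/\alpha + \abs{\cJ}/2} M^d \norm{\IE f^{(d)}(X)}_{I,\cJ}.
\]
\end{theorem}

\subsection{Related work}
The statements above are known, and our contribution is the proof. The argument of \cite{GSS19}, which builds on \cite{AW15}, has two parts: a reduction of polynomials to decoupled multilinear forms, and a moment bound for such forms. The recent extension to sparse variables by Dai and Wang \cite{DW26} follows the same scheme.

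In these works, the reduction starts by expanding $f$ in products of the centered powers $X_i^k - \IE X_i^k$. The coefficients of this expansion differ from the expected derivatives by remainder tensors. In \cite{GSS19}, the remainders are embedded into tensors of higher order, a suitable partition is constructed for each of them, and they are eliminated by a reverse induction on the order. This is done once for $\alpha = 2/q$ and once for $\alpha \in (0,1]$. The proof also needs lemmas on Hadamard products to delete diagonals, the decoupling theorem for $U$-statistics \cite{PG99}, symmetrization, and a comparison with products of Gaussian or Weibull variables.

We replace all of this by two identities, \eqref{eq:appell} and \eqref{eq:colour}. The first is the expansion in Appell polynomials, which has no remainder. The second writes each term of the expansion as an average of decoupled forms whose tensor is a plain restriction of $\IE f^{(d)}(X)$, so that no entries have to be deleted. Both tools are classical. For Appell polynomials see \cite{AT87}; in the Gaussian case they are multiples of the Hermite polynomials, and \eqref{eq:appell} is the Wiener chaos expansion. Decoupling by a random splitting of the coordinates is standard for quadratic forms (see \cite{RV13}), and a version for higher degrees can be found in \cite{CMS21}. We are not aware of an earlier proof of the above theorems based on these identities.

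For the second part, \cite{GSS19} quotes the results of Lata{\l}a \cite{La06} and of Kolesko and Lata{\l}a \cite{KL15}. We prove what is needed by streamlining known arguments. Lata{\l}a's original proof and its simplification by Lehec \cite{Le11} rely on chaining. Aden-Ali \cite{AA25} discovered that chaining can be replaced by Gaussian smoothing and the PAC-Bayesian lemma, and Meller \cite{Me26} used this method to obtain two-sided bounds for decoupled chaos in much more general variables. Section \ref{sec:gauss} is Aden-Ali's argument with one shortcut. We keep the exponential moment which the smoothing provides, so that the separate appeal to the concentration of suprema made in \cite{AA25, Me26} becomes unnecessary. In Section \ref{sec:multi}, the bound for linear forms goes back to Hitczenko, Montgomery-Smith and Oleszkiewicz \cite{HMO97} (see also \cite{La97}), while its iteration and the final interpolation are taken from \cite[Section 2 and Remark 3]{KL15}.

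\subsection{Outline}
Section \ref{sec:appl} records two special cases, including Proposition \ref{prop:HW}. The proof of Theorem \ref{thm:mom} treats Gaussian multilinear forms in Section \ref{sec:gauss}, general multilinear forms in Section \ref{sec:multi} and polynomials in Section \ref{sec:pol}. Theorems \ref{thm:q} and \ref{thm:alpha} are deduced in Section \ref{sec:tails}. The only property of Orlicz norms that we use is verified in Appendix \ref{sec:orlicz}.

\section{Applications}\label{sec:appl}
\subsection{Quadratic forms}
If $X$ is centered and $f(x) = \skal{x,Ax}$ with $A$ symmetric, then $\IE f^{(1)}(X) = 0$ and $f^{(2)} = 2A$. For $I = \emptyset$, the norms $\norm{A}_{I,\cJ}$ are $\norm{A}_{\HS}$ and $\norm{A}_{\mathrm{op}}$. For $\abs{I} = 1$ we get the largest Euclidean norm of a row, and for $\abs{I} = 2$ the largest modulus of an entry. Hence Theorem \ref{thm:alpha} gives Proposition \ref{prop:HW}, which for $\alpha = 2/q$ is \cite[Proposition 1.5]{GSS19}.

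\subsection{Chaos of higher order}
Let $f(x) = \sum_\bi a_\bi \prod_{j=1}^d (x_{i_j} - \IE X_{i_j})$, where the $d$-tensor $A$ is symmetric and vanishes whenever two indices coincide. Then $f^{(d)} = d!\,A$, and all derivatives of lower order have mean zero. In this case, Theorems \ref{thm:q} and \ref{thm:alpha} become \cite[Theorem 1.4 and Corollary 6.1]{GSS19}.

\section{The Gaussian case: Lata{\l}a's inequality}\label{sec:gauss}
In this section and the next, $p \ge 2$ is an even integer, and $G, G^1, G^2, \ldots$ are independent standard Gaussian vectors in $\IR^n$. Since $(p/2)! \le (p-1)!! \le p^{p/2}$, we have
\begin{equation}\label{eq:gauss1}
\sqrt{p/(2e)}\, \abs{a} \le \norm{\skal{a,G}}_p \le \sqrt{p}\, \abs{a} \qquad (a \in \IR^n).
\end{equation}
For a $d$-tensor $A$, write $A(x^1, \ldots, x^d) = \sum_\bi a_\bi x^1_{i_1} \cdots x^d_{i_d}$ and
\[
N(A) \coloneqq \sum_{\cJ \in P([d])} p^{\abs{\cJ}/2} \norm{A}_\cJ .
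\]

\begin{proposition}\label{prop:gauss}
For every $d$-tensor $A$, we have $\norm{A(G^1, \ldots, G^d)}_p \le C_d N(A)$.
\end{proposition}

\begin{proof}
The case $d = 0$ is trivial, and $d = 1$ is \eqref{eq:gauss1}. Let $d \ge 2$, and let $AG$ be the $(d-1)$-tensor with entries $\sum_j a_{\bi j} G_j$. By induction, applied conditionally on $G^d$, it is enough to prove $\norm{N(AG)}_p \le C_d N(A)$. So we fix a partition $\cJ = \{J_1, \ldots, J_m\}$ of $[d-1]$, normalize $N(A) = p$, and show that
\[
U \coloneqq p^{m/2} \norm{AG}_\cJ \qquad \text{satisfies} \qquad \norm{U}_p \le e^{d/2} p.
\]
For $x = (x^1, \ldots, x^m) \in V \coloneqq \prod_l \IR^{[n]^{J_l}}$, define $b(x) \in \IR^n$ by $b(x)_j = \sum_\bi a_{\bi j} \prod_l x^l_{\bi_{J_l}}$. Then
\[
U = \max_{x \in T} \skal{b(x), G}, \qquad T \coloneqq \{ x \in V : \abs{x^l} \le \sqrt{p} \text{ for all } l \}.
\]

\textbf{Step 1.} Let $\Gamma$ be a standard Gaussian vector in $V$. We claim that
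\begin{equation}\label{eq:smooth}
\IE b(x + \Gamma) = b(x) \quad \text{and} \quad \IE \abs{b(x+\Gamma)}^2 \le p \qquad (x \in T).
\end{equation}
By multilinearity, $b(x+\Gamma) = \sum_{S \subset [m]} b_S$, where $b_S$ has the argument $x^l$ for $l \in S$ and $\Gamma^l$ for $l \notin S$. The $b_S$ are orthogonal in $L^2$, since for any two of them some $\Gamma^l$ occurs in exactly one. They are centered except for $b_{[m]} = b(x)$. Moreover, $\IE \abs{b_S}^2$ is the squared Hilbert--Schmidt norm of the contraction of $A$ with the vectors $x^l$, $l \in S$. By duality it is at most $p^{\abs{S}} \norm{A}_{\cJ_S}^2$, where $\cJ_S \in P([d])$ consists of the $J_l$, $l \in S$, and one further block containing $d$ and all the remaining elements. The partitions $\cJ_S$ are distinct and $\abs{\cJ_S} = \abs{S} + 1$. Hence $\sum_S \IE \abs{b_S}^2 \le N(A)^2/p = p$, which proves \eqref{eq:smooth}.

\textbf{Step 2.} For $g \in \IR^n$, let
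\[
W(g) \coloneqq \IE \exp\big( \skal{b(\Gamma), g} - \tfrac12 \abs{b(\Gamma)}^2 \big).
\]
Integrating over $G$ first shows that $\IE W(G) = 1$. Now translate the Gaussian integral defining $W(g)$ by $x \in T$. Jensen's inequality, \eqref{eq:smooth} and $\abs{x}^2 \le mp$ give
\begin{align*}
W(g) &= \IE \exp\big( \skal{b(x+\Gamma), g} - \tfrac12 \abs{b(x+\Gamma)}^2 - \skal{x,\Gamma} - \tfrac12 \abs{x}^2 \big) \\
&\ge \exp\big( \skal{b(x), g} - (m+1)p/2 \big).
\end{align*}
Taking the maximum over $x \in T$, we get $e^U \le e^{dp/2} W(G)$. As $u^p \le p^p e^u$ for $u \ge 0$, it follows that $\IE U^p \le p^p e^{dp/2}$.
\end{proof}

\section{The multilinear case: Heavier tails}\label{sec:multi}
The next lemma says that, as far as $p$-th moments of linear forms are concerned, a vector with heavier tails behaves no worse than a Gaussian vector together with $n$ spikes.

\begin{lemma}\label{lem:linear}
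Let $\beta \in \{1/2\} \cup [1,\infty)$, and let $Y_1, \ldots, Y_n$ be independent and centered with $\norm{Y_i}_r \le r^\beta$ for all $r \ge 1$. Then for all $a \in \IR^n$,
\[
\IE \skal{a,Y}^p \le C_\beta^p \Big( \IE \skal{a,G}^p + p^{\beta p} \sum_{i=1}^n a_i^p \Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gauss1} and homogeneity, it suffices to show $\norm{\skal{a,Y}}_p \le C_\beta$ when $\sqrt{p}\,\abs{a} + p^\beta \max_i \abs{a_i} = 1$. Put $u_i = p\abs{a_i}$, so that $\sum_i u_i^2 \le p$ and $u_i \le p^{1-\beta}$. With $\lambda = p/(2e)$, the multinomial theorem, $\IE Y_i = 0$ and $r! \ge (r/e)^r$ yield
\[
\frac{\lambda^p}{p!} \IE \skal{a,Y}^p \le \prod_{i=1}^n \Big( 1 + \sum_{r=2}^p \frac{(\lambda \abs{a_i} r^\beta)^r}{r!} \Big) \le \prod_{i=1}^n \Big( 1 + \sum_{r=2}^p 2^{-r} (u_i r^{\beta-1})^r \Big).
\]
For $2 \le r \le p$, we have $(u_i r^{\beta-1})^{r-2} \le e^{u_i^2}$. Indeed, $u_i r^{\beta-1} \le 1$ if $\beta \ge 1$, and $u_i r^{-1/2} \le e^{u_i^2/r}$ if $\beta = 1/2$. With $K = \sum_{r \ge 2} 2^{-r} r^{2\beta-2}$, the $i$-th factor is therefore at most $1 + K u_i^2 e^{u_i^2} \le e^{(K+1)u_i^2}$. Thus
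\[
\IE \skal{a,Y}^p \le p!\, \lambda^{-p} e^{(K+1)p} \le (2e^{K+2})^p. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:multi}
Let $\beta_1, \ldots, \beta_\nu \in \{1/2\} \cup [1,\infty)$ and $\beta_I \coloneqq \sum_{j \in I} \beta_j$. Let $Y^j_i$, $i \in [n]$, $j \in [\nu]$, be independent and centered with $\norm{Y_i^j}_r \le r^{\beta_j}$ for all $r \ge 1$. Then for every $\nu$-tensor $B$,
\[
\norm{B(Y^1, \ldots, Y^\nu)}_p \le C \sum_{I \subset [\nu]} \sum_{\cJ \in P(I^c)} p^{\beta_I + \abs{\cJ}/2} \norm{B}_{I,\cJ},
\]
where $C$ depends only on $\nu$ and $\beta_1, \ldots, \beta_\nu$.
\end{proposition}

\begin{proof}
Let $w_{I,\cJ} = p^{\beta_I + \abs{\cJ}/2}$, and let $R$ be the double sum on the right. Apply Lemma \ref{lem:linear} to $Y^1, \ldots, Y^\nu$ in turn, using Fubini's theorem. Each time, the vector is either replaced by a Gaussian one or its index is frozen. Together with Proposition \ref{prop:gauss}, this gives
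\begin{align*}
\IE B(Y^1, \ldots, Y^\nu)^p &\le C^p \sum_{I \subset [\nu]} p^{\beta_I p} \sum_{\bi_I} \IE \big( B[\bi_I]\big( (G^j)_{j \notin I} \big) \big)^p \\
&\le C^p \sum_{I \subset [\nu]} \sum_{\cJ \in P(I^c)} \sum_{\bi_I} \big( w_{I,\cJ} \norm{B[\bi_I]}_\cJ \big)^p .
\end{align*}
We have $w_{I,\cJ} \norm{B[\bi_I]}_\cJ \le R$ and $\sum_{\bi_I} \norm{B[\bi_I]}_\cJ^2 \le \norm{B}_{\HS}^2 \le R^2$. So the innermost sum is at most $R^{p-2} w_{I,\cJ}^2 R^2$. Finally, $w_{I,\cJ}^2$ is a fixed power of $p$, and hence at most $C^p$.
\end{proof}

\section{The polynomial case: Proof of Theorem \ref{thm:mom}}\label{sec:pol}
We need one fact about the tensor norms: they do not increase under restriction to a diagonal. For a surjection $\pi \colon [d] \to [\nu]$ and a $d$-tensor $A$, let $A^\pi$ be the $\nu$-tensor with entries $a_{i_{\pi(1)} \ldots i_{\pi(d)}}$, $\bi \in [n]^\nu$.

\begin{lemma}\label{lem:restrict}
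For $I \subset [\nu]$ and $\cJ \in P(I^c)$, we have $\norm{A^\pi}_{I,\cJ} \le \norm{A}_{\pi^{-1}I, \pi^{-1}\cJ}$, where $\pi^{-1}\cJ = \{\pi^{-1}J : J \in \cJ\}$.
\end{lemma}

\begin{proof}
For $J \subset [\nu]$, composition with $\pi$ embeds $[n]^J$ into $[n]^{\pi^{-1}J}$. Transport the frozen indices $\bi_I$ and the test vectors $x^J$ along these embeddings, extending the latter by zero. This changes neither their norms nor the value of the multilinear form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mom}]
Passing to $X/M$ and $f(M\,\cdot)$, we may assume $M = 1$. We may also assume that $p$ is an even integer, since rounding up at most doubles it.

\textbf{Step 1.} The \emph{Appell polynomials} of $X_i$ are defined recursively by
\[
Q_{i,0} = 1, \qquad Q_{i,k}' = Q_{i,k-1}, \qquad \IE Q_{i,k}(X_i) = 0 \qquad (k \ge 1).
\]
The leading term of $Q_{i,k}$ is $x^k/k!$. Its constant coefficient is determined by the other coefficients and the moments of $X_i$. By Lemma \ref{lem:orlicz} and induction on $k$, all its coefficients are thus bounded by $C_{k,\alpha}$. Using Lemma \ref{lem:orlicz} again for $\norm{X_i^l}_r = \norm{X_i}_{lr}^l$, $1 \le l \le k$, we find $L = L_{D,\alpha}$ such that
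\begin{equation}\label{eq:Qmom}
\norm{Q_{i,k}(X_i)}_r \le L r^{k/\alpha} \qquad (1 \le k \le D,\ r \ge 1).
\end{equation}

For $\kappa \in \{0,1,\ldots\}^n$, let $Q_\kappa(x) = \prod_i Q_{i,\kappa_i}(x_i)$. This is $x^\kappa/\kappa!$ plus terms of lower degree, so the $Q_\kappa$ with $\sum_i \kappa_i \le D$ form a basis of the polynomials of degree at most $D$. By construction, $\IE Q_{i,k}^{(l)}(X_i) = 1_{\{k = l\}}$ for all $k,l \ge 0$, and by independence $\IE \partial^{\kappa'} Q_\kappa(X) = 1_{\{\kappa = \kappa'\}}$. This identifies the coefficients of $f$ in that basis:
\begin{equation}\label{eq:appell}
f = \sum_{\kappa} \IE\big[\partial^\kappa f(X)\big]\, Q_\kappa .
\end{equation}
The term $\kappa = 0$ is $\IE f(X)$. If $\kappa$ has $\nu \ge 1$ nonzero entries, we can list their positions $\bi$ and values $\bk$ in $\nu!$ ways. Therefore
\[
f(X) - \IE f(X) = \sum_{\nu=1}^D \frac{1}{\nu!} \sum_{\substack{\bk \in \IN^\nu \\ k_1 + \ldots + k_\nu \le D}} S_\bk, \qquad S_\bk \coloneqq \sum_{\substack{i_1, \ldots, i_\nu \\ \text{distinct}}} b_\bi \prod_{j=1}^\nu Q_{i_j,k_j}(X_{i_j}),
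\]
where $b_\bi = b_\bi(\bk) \coloneqq \IE \partial_{i_1}^{k_1} \cdots \partial_{i_\nu}^{k_\nu} f(X)$. The number of terms $S_\bk$ depends only on $D$, so it suffices to bound one of them.

Fix $\bk$ and put $d = k_1 + \ldots + k_\nu$. We define $b_\bi$ by the same formula for \emph{all} $\bi \in [n]^\nu$. Then $B = (b_\bi)$ equals $(\IE f^{(d)}(X))^\pi$, where $\pi \colon [d] \to [\nu]$ is any map which takes each value $j$ exactly $k_j$ times.

\textbf{Step 2.} Let $\chi \colon [n] \to [\nu]$ be a uniformly random colouring, independent of $X$, and set
\[
Y_i^j \coloneqq 1_{\{\chi(i) = j\}}\, Q_{i,k_j}(X_i).
\]
The event that $\chi(i_j) = j$ for all $j$ has probability $\nu^{-\nu}$ if $i_1, \ldots, i_\nu$ are distinct, and is empty otherwise. Hence
\begin{equation}\label{eq:colour}
S_\bk = \nu^\nu \IE_\chi B(Y^1, \ldots, Y^\nu).
\end{equation}
For fixed $\chi$, the $Y_i^j$ are centered. They are also independent, because for each $i$ all but one of them vanish identically. By \eqref{eq:Qmom}, Proposition \ref{prop:multi} applies to $Y_i^j/L$ with $\beta_j = k_j/\alpha$, which lies in $\{1/2\} \cup [1,\infty)$ by the assumption on $\alpha$. Note that $\beta_I = \abs{\pi^{-1}I}/\alpha$. Minkowski's inequality in \eqref{eq:colour}, Proposition \ref{prop:multi} and Lemma \ref{lem:restrict} now give
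\[
\norm{S_\bk}_p \le C_{D,\alpha} \sum_{I \subset [\nu]} \sum_{\cJ \in P(I^c)} p^{\abs{\pi^{-1}I}/\alpha + \abs{\pi^{-1}\cJ}/2} \norm{\IE f^{(d)}(X)}_{\pi^{-1}I, \pi^{-1}\cJ}.
\]
Each summand is one of the terms in Theorem \ref{thm:mom}.
\end{proof}

\begin{remark*}
The range of $\alpha$ enters only through Lemma \ref{lem:linear}, and Theorem \ref{thm:mom} is false for $1 < \alpha < 2$. To see this, take $f(x) = x_1 + \ldots + x_n$, $p = n^2$ and symmetric $X_i$ with $\IP(\abs{X_i} \ge s) = e^{-s^\alpha}$. With probability at least $(2e)^{-p}$, all $X_i$ exceed $n^{1/\alpha}$. So the left side is at least $n^{1+1/\alpha}/(2e)$, while the right side has the smaller order $n^{3/2} + n^{2/\alpha}$.
\end{remark*}

\section{Tail estimates: Proof of Theorems \ref{thm:q} and \ref{thm:alpha}}\label{sec:tails}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
Let $\eta$ be the minimum in the statement. If $\eta = \infty$, then $f$ is constant by \eqref{eq:appell}. Otherwise, put $p = \eta/K$, where $K \ge 1$ is to be chosen. All exponents $\abs{I}/\alpha + \abs{\cJ}/2$ are at least $1/2$, so every summand in Theorem \ref{thm:mom} is at most $t/\sqrt{K}$. If $K = K_{D,\alpha}$ is large enough and $p \ge 2$, we obtain $\norm{f(X) - \IE f(X)}_p \le t/e$, and Markov's inequality bounds the probability by $e^{-p}$. If $p < 2$, then $2e^{-p/4} > 1$. In both cases, the probability is at most $2\exp(-\eta/(4K))$.
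\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q}]
Theorem \ref{thm:alpha} applies with $\alpha = 2/q$. Given $(d,I,\cJ)$, let $A = \IE f^{(d)}(X)$, and let $\pi \colon [qd] \to [d]$ map the $j$-th interval of length $q$ to $j$, so that $A = e_q(A)^\pi$. Let $\cK \in P([qd])$ consist of the blocks of $\pi^{-1}\cJ$ and the singletons in $\pi^{-1}I$. Freezing an index is the same as testing with a standard basis vector. Hence, by Lemma \ref{lem:restrict},
\[
\norm{A}_{I,\cJ} \le \norm{e_q(A)}_{\pi^{-1}I, \pi^{-1}\cJ} \le \norm{e_q(A)}_\cK .
\]
Moreover, $\abs{\cK} = q\abs{I} + \abs{\cJ}$, so that $2/\abs{\cK} = 2\alpha/(2\abs{I} + \alpha\abs{\cJ})$. Thus the minimum in Theorem \ref{thm:alpha} is at least the minimum in Theorem \ref{thm:q}.
\end{proof}

\appendix
\section{Moments and Orlicz quasinorms}\label{sec:orlicz}

\begin{lemma}\label{lem:orlicz}
If $\alpha > 0$ and $\norm{Z}_{\psi_\alpha} \le 1$, then $\norm{Z}_r \le 2 (r/\alpha)^{1/\alpha}$ for all $r \ge 1$.
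\end{lemma}

\begin{proof}
By monotone convergence, $\IE \exp(\abs{Z}^\alpha) \le 2$. The inequality $u^s \le s^s e^u$ with $u = \abs{Z}^\alpha$ and $s = r/\alpha$ then gives $\IE \abs{Z}^r \le 2 (r/\alpha)^{r/\alpha}$.
\end{proof}

\end{document}
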